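\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{maincorC}{Corollary C}
\newtheorem*{mainthmD}{Theorem D}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\mG}{\mathcal G}
\newcommand{\vphi}{\varphi}
\newcommand{\from}{\colon}
\newcommand{\hK}{\widehat K}
\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\aut}{\textup{Aut}(F_r)}
\newcommand{\val}{\textup{val}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\stL}[1]{\textup{Stab}(\Lambda^+_{#1})}
\newcommand{\com}[1]{\textup{Comm}(\gen{#1})}
\newcommand{\cent}{\textup{Cen}(\gen{\vphi})}
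\newcommand{\norm}{N(\gen{\vphi})}

\begin{document}

\title{Centralizers, normalizers, and commensurators of fully irreducible outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $r\geq 3$ we determine which groups are commensurators of fully irreducible elements $\vphi\in\out$. The torsion subgroup of the stabilizer of the attracting lamination has order at most $\frac32(r-1)$, and we find its largest possible order in every rank. For nongeometric $\vphi$, its order divides the index deficits of $\vphi$ and $\vphi^{-1}$. We also exhibit, in every rank $r\geq 3$, an ageometric lone axis fully irreducible outer automorphism with normalizer $\Z_2*\Z_2$. This answers two questions of Algom-Kfir and Pfaff.
\end{abstract}

\maketitle

\section{Introduction}

McCarthy \cite{m94} showed that the cyclic group generated by a pseudo-Anosov mapping class has finite index in its centralizer and in its normalizer. Fully irreducible elements of $\out$ behave in the same way. Our purpose is to determine exactly which virtually cyclic groups they give rise to.

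Let $\vphi\in\out$ be fully irreducible. Bestvina, Feighn, and Handel \cite{bfh97} proved that the stabilizer $\stL\vphi$ of its attracting lamination is virtually cyclic. This stabilizer has index at most two in the commensurator $\com\vphi$, which contains both the centralizer $\cent$ and the normalizer $\norm$. The elements of finite order in $\stL\vphi$ form a finite normal subgroup $K_\vphi$, and
\[ \stL\vphi\cong K_\vphi\rtimes\Z. \]
Kapovich and Lustig \cite{kl11} obtained this decomposition from the action on the attracting tree. They bounded $|K_\vphi|$ by $2^r r!$, the bound of \cite{wz94} for arbitrary finite subgroups of $\out$.

Algom-Kfir and Pfaff \cite{akp17} treated the ageometric $\vphi$ whose axis bundle is a single line, the \emph{lone axis} case. For these they proved that $\cent=\stL\vphi\cong\Z$ and that $\norm=\com\vphi$ is either $\Z$ or $\Z_2*\Z_2$. They asked whether the second possibility ever occurs, and they asked for a description of these groups without the lone axis hypothesis (Questions 1.1 and 1.2 of the arXiv version). We answer both questions.

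The \emph{index deficit} of a nongeometric fully irreducible $\vphi$ is the nonnegative integer $\delta(\vphi)=2(r-1+i(\vphi))$, where $i(\vphi)$ is the rotationless index. The numbers $\delta(\vphi)$ and $\delta(\vphi^{-1})$ are never both zero. An ageometric $\vphi$ has a lone axis exactly when $\delta(\vphi)=1$ and its ideal Whitehead graph has no cut vertex \cite{mp16}. So the following contains \cite[Theorem A]{akp17}.

\begin{mainthmA}
Let $\vphi\in\out$ be nongeometric and fully irreducible. Then $|K_\vphi|$ divides both $\delta(\vphi)$ and $\delta(\vphi^{-1})$. If these are coprime, and in particular if either equals $1$, then $\cent=\stL\vphi\cong\Z$.
\end{mainthmA}

For a finite subgroup $K\leq\out$, let $\hK$ be its full preimage in $\aut$. We call $K$ \emph{admissible} if $\hK$ is a free product of at least three nontrivial groups, each finite or infinite cyclic, and $\hK\not\cong\Z_2*\Z_2*\Z_2$. Remark \ref{r:signature} restates this in terms of generators of $K$. The next theorem places no restriction on the fully irreducible $\vphi$.

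\begin{mainthmB}
Let $r\geq3$ and let $K\leq\out$ be finite.
\begin{enumerate}
\item There is a fully irreducible $\vphi$ with $K_\vphi=K$ if and only if $K$ is admissible. In that case $\vphi$ can be chosen ageometric with $\delta(\vphi)=|K|$.
\item Let $K$ be admissible. Up to isomorphism, the groups $\com\vphi$ with $\vphi$ fully irreducible and $K_\vphi=K$ are precisely
\begin{enumerate}
\item the groups $K\rtimes_\theta\Z$, where $\theta\in\out$ normalizes $K$ and a generator of $\Z$ acts as conjugation by $\theta$, and
\item the groups $B_1*_KB_2$, where $B_1,B_2\leq\out$ contain $K$ with index two.
\end{enumerate}
Each of them is realized by an ageometric $\vphi$.
\end{enumerate}
\end{mainthmB}

Every element of infinite order in $\com\vphi$ is fully irreducible with the same commensurator, and its centralizer and normalizer can be computed inside that group. Theorem B thus classifies centralizers and normalizers as well.

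\begin{maincorC}
\leavevmode
\begin{enumerate}
\item The largest order of $K_\vphi$, for $\vphi\in\out$ fully irreducible, is $2$ if $r=3$. If $r\geq4$ it is $r-1+j$, where $j$ is the largest proper divisor of $r-1$ with $j\equiv r-1 \pmod 2$. Hence $|K_\vphi|\leq\frac32(r-1)$ for $r\geq 3$, and equality is attained exactly when $r\equiv1\pmod4$.
\item Every infinite virtually cyclic group is isomorphic to $\norm=\com\vphi$ for some ageometric fully irreducible $\vphi$ in some rank. It is isomorphic to the centralizer of such a $\vphi$ if and only if its center is infinite.
\end{enumerate}
\end{maincorC}

Finally, neither alternative in \cite[Theorem B]{akp17} can be dropped in any rank.

\begin{mainthmD}
For every $r\geq3$ there are ageometric lone axis fully irreducible $\vphi,\vphi'\in\out$ with $\norm=\com\vphi\cong\Z_2*\Z_2$ and $N(\gen{\vphi'})=\com{\vphi'}\cong\Z$.
\end{mainthmD}

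The examples are explicit. In rank three, with basis $p,x,y$, one can take $\vphi$ to be
\[ x\mapsto y,\qquad y\mapsto (p^{-1}x)^2p,\qquad p\mapsto (p^{-1}x)^2x. \]
We do not control the deficit in Theorem B(2), which leaves the following open.

\begin{qst}
Is every group in Theorem B(2) realized by some $\vphi$ with $\delta(\vphi)=|K|$?
\end{qst}

The proofs run as follows. We show that $\hK_\vphi$ acts with trivial arc stabilizers on a simplicial tree and, for nongeometric $\vphi$, on the attracting tree. Comparing the two actions gives Theorem A (Section \ref{s:finite}). For admissible $K$ we then build a $K$-equivariant train track map with a single orbit of illegal turns. Its deficit is $|K|$, so by Theorem A it has no further symmetries. Products of its high powers with other elements realize the groups of Theorem B(2). Theorem D comes from an involution that is represented by a graph map folding only one turn.

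Several of our tools have precedents. Compositions of folds with one illegal turn, and the use of long words to exclude Nielsen paths, appear in work of Pfaff \cite{pfa15}, Kapovich and Pfaff \cite{kp15}, and Coulbois and Lustig \cite{cl15}. Finite covers are used to produce torsion in $\stL\vphi$ in \cite{akp17}, and are studied by Masai and Mineyama \cite{mm17}. Proposition \ref{p:products} adapts standard arguments about products of high powers \cite{bfu02,ams16,kl10}; see \cite{mt21} for commensurators of random elements. Zimmermann \cite{z16} gives the bound $6(r-1)$ for finite groups acting on graphs with trivial edge stabilizers. For arbitrary elements of $\out$, Andrew, Guerch, Horbez, and Wade \cite{aghw26} recently proved that centralizers are of type VF.

\section{Preliminary definitions and notation}

We identify $F_r$ with the group of inner automorphisms, so that $\sigma u\sigma^{-1}=\sigma(u)$ for $\sigma\in\aut$ and $u\in F_r$. The translation length of $u$ on a tree $X$ is written $\|u\|_X$.

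\subsection{Train track maps and Nielsen paths}
We follow \cite{bh92} for train track maps $f\from\G\to\G$, the direction map $Df$, legal paths, gates, and periodic Nielsen paths (PNPs). An oriented edge also denotes its initial direction and a bar denotes reversal, so the path $\bar ee'$ takes the turn $\{e,e'\}$. The \emph{local Whitehead graph} at a vertex $v$ has the directions at $v$ as vertices and the turns at $v$ taken by the paths $f^k(e)$ as edges. The \emph{stable Whitehead graph} is its subgraph spanned by the periodic directions.

Two distinct reduced rays from the same point \emph{separate} at the turn formed by their first directions after their maximal common initial segment.

\begin{lem}\label{l:legalize}
Let $f$ be an expanding irreducible train track map with at least two gates at each vertex. Suppose that whenever the initial directions of two legal rays $\alpha,\beta$ form a nondegenerate illegal turn, $f^k(\alpha)$ and $f^k(\beta)$ separate at a legal turn for some $k$. Then $f$ has no PNPs.
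\end{lem}

\begin{proof}
Otherwise there is a PNP $\bar\alpha_0\beta_0$ with $\alpha_0,\beta_0$ nontrivial legal paths meeting at an illegal turn \cite[Lemma 3.4]{bh92}. Extend them to legal rays $\alpha,\beta$. No tightened iterate of a PNP is legal. So for every $k$, neither $f^k(\alpha_0)$ nor $f^k(\beta_0)$ is cancelled completely, and $f^k(\alpha)$, $f^k(\beta)$ separate at an illegal turn.
\end{proof}

\subsection{The attracting tree and the index deficit}\label{ss:tree}
Let $\Phi\in\aut$ represent a fully irreducible $\vphi$, with attracting tree $T_+$. If $F_r$ acts freely and cocompactly on a simplicial tree $X$, there are $c_n>0$ such that
\begin{equation}\label{e:limit}
\|u\|_{T_+}=\lim_{n\to\infty}c_n\|\Phi^n(u)\|_X\qquad\text{for all }u\in F_r
\end{equation}
(see \cite{ll03}). By \cite{bh92}, $\vphi$ is nongeometric if and only if it is \emph{atoroidal}, that is, has no nontrivial periodic conjugacy class. In that case $F_r$ acts freely and minimally on $T_+$, with finitely many orbits of branch points, each of finite valence, and
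\begin{equation}\label{e:deficit}
\delta(\vphi)=2r-2-\sum_{[x]}(\val(x)-2)\geq0,
\end{equation}
where $[x]$ runs over these orbits \cite{gl95,gjll,hm11}. A nongeometric $\vphi$ is \emph{ageometric} if $\delta(\vphi)>0$. At least one of $\vphi$ and $\vphi^{-1}$ is ageometric \cite{gui05,hm07}.

\begin{prop}\label{p:fic}
Let $f\from\G\to\G$ be a train track representative of $\vphi$ that permutes the vertices, preserving valence. Suppose that $f$ has a primitive transition matrix, connected local Whitehead graphs, and no PNPs. Then $\vphi$ is ageometric and fully irreducible, and
\[ \delta(\vphi)=\#\{\text{directions at vertices}\}-\#\{\text{gates}\}. \]
The ideal Whitehead graph of $\vphi$ is the disjoint union of the stable Whitehead graphs at the vertices with at least three gates.
\end{prop}

\begin{proof}
Vertices of valence two may be erased. The first assertion is the criterion of \cite[Proposition 4.1]{pfa15}. The description of the ideal Whitehead graph and the formula $i(\vphi)=\sum_v(1-\frac12\#\{\text{gates at }v\})$ are in \cite{hm11} and \cite[Section 2]{mp16}. Now use $2r-2=\sum_v(\val(v)-2)$.
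\end{proof}

\subsection{Commensurators}\label{ss:comm}
We use the following consequences of \cite{bfh97}; see \cite[Section 3]{akp17}. For $\vphi$ fully irreducible, $\com\vphi$ is virtually cyclic and consists of those $h$ with $h\vphi^nh^{-1}=\vphi^{\pm n}$ for some $n\geq1$. The sign is $+$ exactly for $h\in\stL\vphi$. If $h$ takes $\Lambda^+_\vphi$ to $\Lambda^+_\vphi$ or $\Lambda^-_\vphi$, then $h\in\com\vphi$.

By the structure of virtually cyclic groups, $\com\vphi/K_\vphi$ is $\Z$ or $\Z_2*\Z_2$. Accordingly, $\com\vphi$ is $K_\vphi\rtimes\Z$ or an amalgam $B_1*_{K_\vphi}B_2$ with $[B_i:K_\vphi]=2$. We have $K_{\vphi^n}=K_\vphi$ for $n\neq0$. A finite subgroup normalized by $\vphi$ commutes with a power of $\vphi$, and so lies in $K_\vphi$.

\subsection{The free factor graph and currents}\label{ss:ff}
For $r\geq3$ the free factor graph is hyperbolic, an element of $\out$ acts loxodromically on it if and only if it is fully irreducible, and such elements are WPD \cite{bf14}. Fix a vertex $x$ and a fully irreducible $g$. The WPD property gives \emph{bounded overlap} \cite[Section 6.1]{dgo17}: for each $R$ there is a $D$ such that, for all $h\notin\com g$, the $R$-neighborhood of $\gen gx$ meets $h\gen gx$ in a set of diameter at most $D$.

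Cyclically reduced length extends to a continuous, homogeneous, positive function $|\cdot|$ on nonzero geodesic currents. An atoroidal fully irreducible $g$ acts on the compact space of projective currents with uniform north-south dynamics. The poles $[\mu_\pm]$ are supported on $\Lambda_g^\pm$, and $g^{\pm1}\mu_\pm=\lambda_\pm\mu_\pm$ with $\lambda_\pm>1$ \cite{mar95,uya14}. Since $|g^{\pm1}\mu|/|\mu|$ is close to $\lambda_\pm$ near $[\mu_\pm]$, it follows that $|g^n\mu|/|\mu|\to\infty$ as $|n|\to\infty$, uniformly for $[\mu]$ outside any neighborhood of the poles.

\section{Finite subgroups normalized by a fully irreducible outer automorphism}\label{s:finite}

In this section $\vphi$ is fully irreducible, $\Phi\in\aut$ represents it, and $K=K_\vphi$. Note that $\Phi$ normalizes $\hK$.

\begin{prop}\label{p:freeproduct}
The group $\hK$ acts cocompactly and without inversions on a simplicial tree with finite vertex stabilizers and trivial edge stabilizers. Hence
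\[ \hK\cong A_1*\dots*A_k*F_d \]
with the $A_i$ finite and nontrivial, and
\begin{equation}\label{e:RH}
r-1=|K|\Big(k+d-1-\sum_{i=1}^k\frac1{|A_i|}\Big).
\end{equation}
\end{prop}

\begin{proof}
Being virtually free, $\hK$ acts cocompactly and without inversions on a tree $X$ with finite stabilizers \cite{kps73}. The subgroup $F_r$ acts freely. Let $D$ be the number of edges of $\G=X/F_r$.

Let $\sigma\neq1$ in $\hK$ have finite order, let $X^\sigma$ be its fixed subtree, and put $C_\sigma=\{u\in F_r:\sigma(u)=u\}$. If $y$ and $uy$ lie in $X^\sigma$, with $u\in F_r$, then $u^{-1}\sigma u\sigma^{-1}\in F_r$ fixes $y$, so $u\in C_\sigma$. Thus $X^\sigma/C_\sigma$ embeds in $\G$, and $C_\sigma$ is a proper free factor, as in \cite{ds75}. The elements $\sigma$ fall into finitely many $F_r$-conjugacy classes, and $\Phi(C_\sigma)=C_{\Phi\sigma\Phi^{-1}}$. Full irreducibility therefore forces $C_\sigma=1$. So $X^\sigma$ has at most $D$ edges.

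Let $\G_0\subset\G$ be the image of the edges with nontrivial stabilizer. Suppose $\G_0$ contains an embedded circle. It represents a primitive element $u$ and lifts to an edge path with vertices $y_0,\dots,y_m=uy_0$. Since finite subgroups fix vertices, there is a self-map $f$ of the vertex set of $X$ with $f(\sigma y)=\Phi\sigma\Phi^{-1}f(y)$ for all $\sigma\in\hK$. For all $n$ and $i$, the vertices $f^n(y_{i-1})$ and $f^n(y_i)$ are fixed by a common nontrivial element, so they are at distance at most $D$. Hence $\|\Phi^n(u)\|_X\leq mD$ for all $n\geq 0$. The conjugacy class of the free factor $\gen u$ is then periodic, a contradiction.

So $\G_0$ is a forest, and the components of its preimage in $X$ are finite trees. Collapsing them gives the required tree. Equation \eqref{e:RH} is multiplicativity of the Euler characteristic.
\end{proof}

\begin{prop}\label{p:admissible}
If $r\geq3$, then $K$ is admissible.
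\end{prop}

\begin{proof}
Conjugation by $\Phi$ has infinite order in $\textup{Out}(\hK)$, since no nontrivial power of $\vphi$ lies in $K$. For $A,B$ finite, $\textup{Out}(A*B)$ and $\textup{Out}(A*\Z)$ are finite, as one sees from the standard generators of the automorphism group of a free product \cite{gil87}. It remains to exclude $\hK\cong F_2$ and $\hK\cong\Z_2*\Z_2*\Z_2$.

These are the fundamental groups of the one-holed torus and of the disc with three cone points of order two. In both, every automorphism sends the boundary element $c$ to a conjugate of $c^{\pm1}$; this is immediate on the standard generators. So $F_r$ is the fundamental group of a compact surface $S$, a regular cover with deck group $K$, and $\vphi$ permutes the unoriented boundary classes of $S$. If $S$ had two or more boundary components, these classes would be primitive, contradicting full irreducibility. Hence $\partial S$ is connected, and $K$ is generated by the image of $c$.

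In the first case $c$ is a commutator, so $K=1$. In the second, $K$ is cyclic and generated by involutions, so $|K|\leq2$. Either way \eqref{e:RH} gives $r\leq2$.
\end{proof}

\begin{lem}\label{l:arcs}
Let $\vphi$ be nongeometric. The action of $F_r$ on $T_+$ extends to an isometric action of $\hK$ with finite point stabilizers and trivial arc stabilizers.
\end{lem}

\begin{proof}
Let $X$ be the tree of Proposition \ref{p:freeproduct}. For $\sigma\in\hK$ put $\sigma_n=\Phi^n\sigma\Phi^{-n}\in\hK$. Then $\|\Phi^n\sigma(u)\|_X=\|\sigma_n\Phi^n(u)\|_X=\|\Phi^n(u)\|_X$, where $\sigma_n$ is applied as an automorphism. By \eqref{e:limit}, $\sigma$ preserves the length function of $T_+$. By \cite{cm87} there is a unique isometry of $T_+$ that conjugates each $u\in F_r$ to $\sigma(u)$, and uniqueness makes these isometries an action of $\hK$. Point stabilizers are finite because $F_r$ acts freely.

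Recall from \cite{cm87} that hyperbolic isometries $u,u'$ of a tree satisfy $\|uu'\|>\|uu'^{-1}\|$ if and only if their axes share a nondegenerate arc on which they translate in the same direction. Let $\sigma\neq1$ have finite order and let $1\neq u\in F_r$. In $X$, the element $\sigma$ fixes a single vertex $y$ and no direction at $y$. If the axis $L$ of $u$ misses $y$, then $L\cap\sigma L=\emptyset$. If $L$ contains $y$ and $L\cap\sigma L$ is nondegenerate, then $\sigma$ takes one direction of $L$ at $y$ to the other, so $u$ and $\sigma(u)$ translate in opposite directions along the overlap. In all cases
\[ \|u\,\sigma(u)\|_X\leq\|u\,\sigma(u)^{-1}\|_X. \]
Applying this to $\Phi^n(u)$ and $\sigma_n$ and using \eqref{e:limit}, we get the same inequality in $T_+$.

Suppose $\sigma$ fixes an arc of $T_+$. By minimality, the axis of some $u$ meets this arc in a nondegenerate subarc. There $u$ and $\sigma(u)$ translate in the same direction, contradicting the inequality.
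\end{proof}

\begin{prop}\label{p:divides}
If $\vphi$ is nongeometric, then $|K|$ divides $\delta(\vphi)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:arcs}, each nontrivial finite subgroup of $\hK$ fixes exactly one point of $T_+$, and the stabilizer $\hK_x$ of a point $x$ acts freely on the directions at $x$. So $\val(x)=n_x|\hK_x|$ with $n_x\in\Z$. The $A_i$ represent the conjugacy classes of nontrivial maximal finite subgroups. Hence there are exactly $k$ orbits of points with nontrivial stabilizer, and their stabilizers are conjugate to $A_1,\dots,A_k$ respectively.

Let $P$ contain one point from each of these $k$ orbits and one from each of the, say, $m$ remaining $\hK$-orbits of branch points. The orbit of $x$ consists of $|K|/|\hK_x|$ orbits of $F_r$, and points of valence two contribute nothing to \eqref{e:deficit}. So the sum in \eqref{e:deficit} equals
\[ \sum_{x\in P}\frac{|K|}{|\hK_x|}\big(n_x|\hK_x|-2\big)=|K|\Big(\sum_{x\in P}n_x-2m-\sum_{i=1}^k\frac2{|A_i|}\Big). \]
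Subtracting this from twice \eqref{e:RH} gives $\delta(\vphi)=|K|\big(2(k+d+m-1)-\sum_{x\in P}n_x\big)$.
\end{proof}

\begin{rk}\label{r:signature}
A finite group $K$ is isomorphic to an admissible subgroup of $\out$ if and only if it is generated by nontrivial subgroups $A_1,\dots,A_k$ together with $d$ further elements, where $k+d\geq3$, equation \eqref{e:RH} holds, and $G=A_1*\dots*A_k*F_d$ is not $\Z_2*\Z_2*\Z_2$. Indeed, the kernel of $G\to K$ is then free of rank $r$. Its centralizer is a finite normal subgroup of $G$, hence trivial, so conjugation identifies $G$ with $\hK$. The converse is clear.
\end{rk}

\section{Constructions of fully irreducible outer automorphisms}

\subsection{Lone axis examples}\label{ss:lone}
Let $n=r-1\geq2$. Let $\G$ be the graph with vertices $o,v_1,\dots,v_n$, a loop $p$ at $o$, and, for each $i$, an edge $s_i$ from $o$ to $v_i$ and a loop $\ell_i$ at $v_i$. Put $x_i=s_i\ell_i\bar s_i$ and $q=\bar px_1$. Then $p,x_1,\dots,x_n$ is a basis of $\pi_1(\G,o)=F_r$.

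Let $V$ be either the trivial path or the path $qx_2$, and put $W=V\bar ps_1\ell_1$. Define $f_V\from\G\to\G$ by
\[ s_i\mapsto s_{i+1},\quad \ell_i\mapsto\ell_{i+1}\quad(i<n),\qquad s_n\mapsto\bar ps_1,\qquad \ell_n\mapsto\ell_1\bar s_1W,\qquad p\mapsto qW\ell_1\bar s_1. \]
On $F_r$ it induces
\begin{equation}\label{e:PhiV}
\Phi_V\from\quad x_i\mapsto x_{i+1}\quad(i<n),\qquad x_n\mapsto qVqp,\qquad p\mapsto qVqx_1.
\end{equation}
We have $\Phi_V=\mu_V\circ c$, where $c$ fixes $p$ and sends $x_i$ to $x_{i+1}$ (indices mod $n$), and $\mu_V$ is given in the basis $q,x_1,\dots,x_n$ by
\begin{equation}\label{e:mu}
q\mapsto q^{-1},\qquad x_1\mapsto qVq\,x_1q^{-1},\qquad x_i\mapsto x_i\quad(i\geq2).
\end{equation}
So $\Phi_V$ is an automorphism. Let $\vphi_V$ be its outer class.

\begin{prop}\label{p:lone}
For both choices of $V$, $\vphi_V$ is ageometric and fully irreducible and has a lone axis.
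\end{prop}

\begin{proof}
Write $f=f_V$. The map $Df$ sends the directions at $v_i$ bijectively to those at $v_{i+1}$. At $o$ it acts by
\[ p\mapsto\bar p,\qquad \bar p\mapsto s_1\mapsto s_2\mapsto\dots\mapsto s_n\mapsto\bar p. \]
So $p$ is the only nonperiodic direction, and $\{p,s_n\}$ is the only nondegenerate illegal turn. Images of edges are reduced, and the only turn involving $p$ that they take is $\{p,s_1\}$. As $n\geq2$, $f$ is a train track map. Some iterate of each edge crosses $p$, and $f(p)$ crosses $p$, $s_1$, and $\ell_1$. Hence the transition matrix is primitive.

The path $f(p)$ takes all three turns at $v_1$, so the Whitehead graph at each $v_i$ is a triangle. It also takes the turns $\{p,s_1\}$ and $\{\bar p,s_1\}$. The $Df$-orbit of the latter is a cycle through all $r$ periodic directions at $o$. Thus the local Whitehead graphs are connected, and no stable Whitehead graph has a cut vertex.

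We check the hypothesis of Lemma \ref{l:legalize} with $k=1$. Let $\alpha=p\alpha_1$ and $\beta=s_n\cdots$ be legal rays, and suppose that $f(\alpha)$ and $f(\beta)$ separate at the illegal turn. In particular they do not separate at $v_1$, nor at a turn involving $\bar p$. We have
\[ f(s_n\ell_n)=qW,\qquad f(p)=f(s_n\ell_n)\,\ell_1\bar s_1, \]
and $f(\bar\ell_n)$ and $f(\bar s_n)$ begin with $\bar\ell_1$ and $\bar s_1$ respectively. To avoid separation at $v_1$, we must have $\beta=s_n\ell_n\ell_n\beta_1$. Cancelling $f(p)$ leaves the rays $f(\alpha_1)$ and $Wf(\beta_1)$.

Since $W$ begins with $\bar ps_1\ell_1$, the ray $\alpha_1$ must begin with $p$ or with $s_n\ell_n$. In both cases $f(\alpha_1)$ begins with $qW$. If $V=qx_2$, then $qW=qq\cdots$ and $W=qx_2\cdots$ separate at $\{\bar p,s_2\}$. If $V$ is trivial, then $qW=W\bar s_1\bar p\cdots$, while $f(\beta_1)$ begins with $\ell_1$ or with $\bar s_1p$. The rays then separate at $v_1$ or at $\{\bar p,p\}$. Each case is a contradiction, so $f$ has no PNPs.

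By Proposition \ref{p:fic}, $\vphi_V$ is ageometric and fully irreducible, $\delta(\vphi_V)=1$, and no component of the ideal Whitehead graph has a cut vertex. By the main theorem of \cite{mp16}, these conditions are equivalent to having a lone axis.
\end{proof}

\subsection{Train track maps with one orbit of illegal turns}

\begin{prop}\label{p:exist}
Let $K\leq\out$ be admissible. Then the centralizer of $K$ contains
\begin{enumerate}
\item an ageometric fully irreducible $g$ with $\delta(g)=|K|$ and $K_g=K$, and
\item an element $a$ of infinite order that is not fully irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The graph of groups.} Write $G=\hK$ as $\pi_1(\mG,o)$, where $\mG$ is the following graph of groups with trivial edge groups. The vertex $o$ carries a finite factor $A$ of largest order, with $A=1$ if there are no finite factors. Each other finite factor sits at a vertex of valence one, joined to $o$ by an edge that we call a \emph{stem}. Each infinite cyclic factor is a loop at $o$, called a \emph{petal}. Let $E_1,\dots,E_m$ be the edges, oriented to start at $o$ and indexed mod $m$. Then $m\geq2$, and $m\geq3$ if $A=1$.

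Let $X$ be the Bass--Serre tree. Directions at a vertex of $X$ are labeled $bE$, with $b$ in the vertex group and $E$ an oriented edge of $\mG$. A \emph{turn of $\mG$} is a $G$-orbit of turns of $X$. Paths in $\mG$ include vertex group elements, and are \emph{reduced} if they lift to geodesics.

Let $\mG_j$ be the component containing $o$ of the complement of the open edge $E_j$. In the Bass--Serre tree $X_1$ of $\mG_1$, lifts of $o$ have valence at least three, unless $|A|=2$ and $\mG_1$ is a single stem. If $|A|=m=2$, then some edge is a petal because $G\not\cong\Z_2*\Z_2*\Z_2$, and we call that edge $E_2$. So we may assume that every half-tree of $X_1$ has infinitely many ends.

\emph{The map.} Choose reduced loops $U_j$ at $o$ in $\mG_j$ such that
\begin{itemize}
\item[(i)] the initial direction of $U_j$ is $E_{j-1}$;
\item[(ii)] the initial direction of $\bar U_j$ is not $E_{j+1}$;
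\item[(iii)] $U_j$ takes every nondegenerate turn of $\mG_j$.
\end{itemize}
Any reduced path in $\mG_j$ with initial direction $E_{j-1}$ extends to such a loop. If $A\neq1$, this is because reduced loops can be concatenated without cancellation by inserting elements of $A$, and a final element of $A$ arranges (ii). If $A=1$, it is because $\mG_j$ is a rose with at least two petals. We impose one more condition on $U_1$ below.

Let $\tau_j$ send $E_j$ to $U_jE_j$ and fix the other edges and all vertex groups. It induces an automorphism of $G$ and lifts to a map of $X$ that is bijective on vertices and preserves their valence. Put $f=\tau_m\circ\dots\circ\tau_1$.

Let $\omega_j$ be the turn $\{E_j,E_{j-1}\}$ of $\mG$. The map $D\tau_j$ sends $bE_j$ to $bE_{j-1}$ for $b\in A$, and preserves all other labels. So $\omega_j$ is the only nondegenerate turn that it collapses. Its image contains no direction $bE_j$, so $\omega_{j+1}$ is not the image of a turn. By (ii), $\tau_j(E_j)$ does not take $\omega_{j+1}$. Hence $\tau_j$ sends reduced paths avoiding $\omega_j$ to reduced paths avoiding $\omega_{j+1}$. It follows that $f$ is a train track map whose only nondegenerate illegal turn is $\omega_1$. There are at least two gates at each vertex.

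\emph{Whitehead graphs.} By (iii), each $f(E_j)$ crosses every edge of $\mG$. Also $f(E_m)=U_mE_m$ and $f(E_{m-1})=\tau_m(U_{m-1}E_{m-1})$. These two paths take all nondegenerate turns at the far ends of the stems. At $o$, the path $U_mE_m$ takes all nondegenerate turns of $\mG_m$ and joins each $bE_m$ to a direction of $\mG_m$. If $E_m$ is a petal, then $U_{m-1}$ takes $\{E_m,\bar E_m\}$, so $f(E_{m-1})$ takes $\{E_{m-1},\bar E_m\}$. Thus all local Whitehead graphs in $X$ are connected.

\emph{Nielsen paths.} Choose $U_2,\dots,U_m$ first. The image of each edge under $\tau_m\circ\dots\circ\tau_2$ crosses $E_1$; let $M$ bound the number of edges in these images. Whatever $U_1$ is, a subpath of the $f$-image of a legal ray that does not cross $E_1$ has at most $2M$ edges. We require that $U_1$ have more than $2M$ edges and satisfy:
\begin{itemize}
\item[(iv)] if $\eta$ is a loop at $o$ in $\mG_1$ with between $1$ and $2M$ edges and $\eta U_1$ is reduced, then $U_1$ is not an initial segment of $\eta U_1$.
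\end{itemize}
Here paths are compared through their lifts to $X_1$ from a base vertex. If $U_1$ is an initial segment of $\eta U_1$, then by iteration it is an initial segment of $\eta\eta\eta\cdots$. There are finitely many $\eta$, and infinitely many rays in $X_1$ with initial direction $E_m$. So we can arrange (iv) by the choice of an initial segment of $U_1$.

Let $\alpha,\beta$ be legal rays whose initial turn is $\omega_1$. We claim that $f^2(\alpha)$ and $f^2(\beta)$ separate at a legal turn. This is clear if $f(\alpha)$ and $f(\beta)$ already do. Otherwise, delete their common initial segment. After translating, we are left with legal rays $\alpha',\beta'$ whose initial directions are $E_1$ and $E_m$. Then $\beta'$ begins with $\eta\bar E_1$ or $\eta E_1$, where $\eta$ is a loop in $\mG_1$ with between $1$ and $2M$ edges. So $\tau_1(\alpha')$ begins with $U_1$, and $\tau_1(\beta')$ begins with $\eta\bar E_1$ or $\eta U_1$. By the length of $U_1$ and by (iv), these rays separate before the end of $U_1$, at a turn involving no direction $bE_1$. That turn is not $\omega_2$, so $\tau_m\circ\dots\circ\tau_2$ sends it to a nondegenerate legal turn. This proves the claim.

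\emph{Passing to $F_r$.} Replace $f$ by a power whose automorphism of $G$ preserves $F_r$ and acts trivially on $G/F_r=K$. Then $f$ descends to a train track map of $\G=X/F_r$ that commutes with $K$ and has connected local Whitehead graphs. Let $g\in\out$ be the element it represents.

Let $\mathcal E$ be a minimal nonempty set of edges of $\G$ that is invariant under a given power of $f$. The $K$-translates of $\mathcal E$ are also minimal, so they are pairwise equal or disjoint. They cover $\G$, since the image of an edge crosses every $K$-orbit of edges. The two directions of a taken turn belong to the same translate. As $\G$ and its local Whitehead graphs are connected, $\mathcal E$ contains every edge. So the transition matrix is primitive.

By Lemma \ref{l:legalize} and Proposition \ref{p:fic}, $g$ is ageometric and fully irreducible. The group $K$ acts freely on the directions of $\G$. Each gate is a single direction, except for the $|K|$ gates over $\omega_1$, which have two. Hence $\delta(g)=|K|$. Now $K\leq K_g$, and $|K_g|$ divides $|K|$ by Proposition \ref{p:divides}. This proves (1).

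For (2), write $G=G_1*H$, where $G_1=\pi_1(\mG_1,o)$ is not virtually cyclic. Choose $y\in G_1$ of infinite order, $z\in G_1$ commuting with no nontrivial power of $y$, and $1\neq h\in H$. The elements $zy^ihy^{-i}$, $i\in\Z$, are pairwise nonconjugate. So the automorphism that fixes $G_1$ and conjugates $H$ by $y$ has infinite order in $\textup{Out}(G)$. Some power preserves $F_r$ and defines an element $a\in\out$ centralizing $K$. It has infinite order, since an automorphism of $G\leq\aut$ that preserves $F_r$ is determined by its restriction to $F_r$. It fixes $G_1\cap F_r$, which is a nontrivial proper free factor of $F_r$ by the Kurosh theorem.
\end{proof}

\subsection{Products of high powers}

\begin{prop}\label{p:products}
Let $r\geq3$, let $g$ be atoroidal and fully irreducible with $\gen g$ normal in $\com g$, and put $K=K_g$. Let $a_1,\dots,a_m\notin\com g$ normalize $K$, and let $k_1,\dots,k_m$ be nonzero integers. Extend both sequences periodically, and suppose that $m$ is the least period of $(|k_j|)_{j\in\Z}$. Then for all large $N$,
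\[ \psi=g^{Nk_1}a_1\cdots g^{Nk_m}a_m \]
is atoroidal and fully irreducible, and $\stL\psi=K\rtimes\gen\psi$. If there is no $t$ with $|k_{t-j}|=|k_j|$ for all $j$, then also $\com\psi=K\rtimes\gen\psi$.
\end{prop}

\begin{proof}
Throughout, ``bounded'' means bounded independently of $N$, and $N$ is large. Define $\psi_j$ for $j\in\Z$ by $\psi_0=1$ and $\psi_j=\psi_{j-1}g^{Nk_j}a_j$. In the free factor graph, let $\gamma_j$ be a geodesic from $\psi_{j-1}x$ to $\psi_{j-1}g^{Nk_j}x$. It stays at bounded distance from $\psi_{j-1}\gen gx$. Its length is $LN|k_j|$ up to bounded error, where $L>0$ is the stable translation length of $g$.

Join each $\gamma_j$ to $\gamma_{j+1}$ by a path of bounded length, $\psi$-equivariantly, to obtain a path $\gamma$. Since $a_j\notin\com g$, bounded overlap bounds the Gromov products at the junctions. By the local-to-global principle, $\gamma$ is a quasigeodesic with bounded constants. So $\psi$ is loxodromic, and hence fully irreducible.

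Let $h\in\com\psi$. Then $h\gamma$ is at bounded Hausdorff distance from $\gamma$, so $h\gamma_j$ is at bounded Hausdorff distance from a subpath of $\gamma$. This subpath contains a piece of some $\gamma_i$ of length comparable to $N$. Bounded overlap gives $h\psi_{j-1}\in\psi_{i-1}\com g$. The corresponding cosets for $\gamma_{i\pm1}$ are different, so the subpath meets $\gamma_{i\pm1}$ in pieces of bounded length. Thus $h\gamma_j$ lies in a bounded neighborhood of $\gamma_i$. The same argument for $h^{-1}$ shows that $h\gamma_j$ and $\gamma_i$ are at bounded Hausdorff distance. Comparing lengths gives $|k_i|=|k_j|$.

The rule $j\mapsto i$ defines an action of $\com\psi$ on $\Z$. It preserves adjacency, since $\gamma_j$ and $\gamma_{j'}$ come within bounded distance only when $|j-j'|\leq1$. So the action is by translations and reflections that preserve the sequence $(|k_j|)$. The elements acting by translations are those fixing both ends of $\gamma$, and they form $\stL\psi$. They translate by multiples of $m$, and $\psi$ translates by $m$. Hence the kernel of the action is $K_\psi$, and $\stL\psi=K_\psi\rtimes\gen\psi$. The final hypothesis of the proposition excludes reflections.

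Since $\psi$ normalizes $K$, we have $K\leq K_\psi$. Conversely, let $h\in K_\psi$. It fixes the index $1$, so $h\in\com g$. It also fixes the indices $0$ and $2$, so it moves both $x$ and $g^{Nk_1}x$ a bounded distance. If $hgh^{-1}=g^{-1}$, then $hg^{Nk_1}x=g^{-Nk_1}hx$ is at distance about $2LN|k_1|$ from $g^{Nk_1}x$, which is impossible. So $h$ commutes with $g$. Having finite order, it lies in $K$.

It remains to show that $\psi$ is atoroidal. Let $[\mu_\pm]$ be the poles of $g$ in the space of projective currents. No $a_j$ takes a pole to a pole, since it would then take $\Lambda_g^\pm$ to $\Lambda_g^+$ or $\Lambda_g^-$. Choose an open neighborhood $U$ of the poles with $a_jU\cap U=\emptyset$ for all $j$. Each $a_j^{\pm1}$ changes $|\cdot|$ by a bounded factor. By Subsection \ref{ss:ff}, each $g^{\pm Nk_j}$ sends the complement of $U$ into $U$ and multiplies $|\cdot|$ there by an arbitrarily large factor. So if $[\mu]\in U$, then $[\psi\mu]\in U$ and $|\psi\mu|\geq2|\mu|$. If $[\mu]\notin U$, then $[\psi^{-1}\mu]\notin U$ and $|\psi^{-1}\mu|\geq2|\mu|$. Thus no nonzero current, and so no nontrivial conjugacy class, is $\psi$-periodic.
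\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{p:divides} to $\vphi$ and to $\vphi^{-1}$, recalling that $K_{\vphi^{-1}}=K_\vphi$. If the deficits are coprime, then $K_\vphi=1$ and $\stL\vphi\cong\Z$. This group contains $\cent$ and, being abelian, is contained in it.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Propositions \ref{p:admissible} and \ref{p:exist}. In part (2), every commensurator has one of the stated forms by Subsection \ref{ss:comm}. For the converse it suffices to realize each group by an atoroidal fully irreducible $\psi$ with $K_\psi=K$. Indeed, one of $\psi^{\pm1}$ is then ageometric, and they have the same commensurator.

Take $g$ and $a$ from Proposition \ref{p:exist}, and replace $g$ by a power so that $\gen g$ is normal in $\com g$. The element $a$ lies in the commensurator of no fully irreducible element, since it has infinite order and is not itself fully irreducible.

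Let $\theta$ normalize $K$. At least one of $\theta$ and $a\theta$ lies outside $\com g$; call it $\theta'$. Put
\[ \psi=g^Na\,g^{2N}a\,g^{3N}\theta'. \]
The periodic sequence $1,2,3$ has no reflection symmetry, and $\psi$ acts on $K$ as $\theta$ does. For large $N$, Proposition \ref{p:products} gives $\com\psi\cong K\rtimes_\theta\Z$. This realizes the groups in (a).

Now replace $g$ by the element $\psi$ just constructed for $\theta=1$, so that $\com g=K\times\gen g$. Given $B_1$ and $B_2$, choose $b_i\in B_i\setminus K$. These normalize $K$. They have finite order and are not in $K$, so they are not in $\com g$. Put $h=g^Nag^{2N}$ and
\[ \psi=(hb_2h^{-1})\,b_1=g^Na\,g^{2N}b_2\,g^{-2N}a^{-1}g^{-N}b_1. \]
The periodic sequence $1,2,2,1$ has least period four. For large $N$, Proposition \ref{p:products} shows that $\psi$ is atoroidal and fully irreducible with $\stL\psi=K\rtimes\gen\psi$.

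Let $E=\gen{B_1,hB_2h^{-1}}$. Then $E/K$ is generated by two involutions whose product has infinite order, so $E/K\cong\Z_2*\Z_2$. Hence $E=B_1*_KhB_2h^{-1}$, and this is isomorphic to $B_1*_KB_2$ because $h$ centralizes $K$. Being virtually cyclic, $E$ lies in $\com\psi$. It contains $\stL\psi$ with index two, so $E=\com\psi$.
\end{proof}

\begin{proof}[Proof of Corollary C]
(1) Let $K$ be admissible. By \eqref{e:RH},
\[ \frac{r-1}{|K|}=d-1+\sum_{i=1}^k\Big(1-\frac1{|A_i|}\Big). \]
This is at least $1$ unless $d=0$, $k=3$, and the orders of the $A_i$ are $(2,2,m)$ with $m\geq3$, or $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. In these cases it equals $1-1/m$, where $m=6,12,30$ in the last three. Then $j=|K|-(r-1)$ satisfies $r-1=j(m-1)$, so $j$ is a proper divisor of $r-1$. Also $K$ contains an involution, so $j\equiv r-1\pmod2$.

Conversely, let $j$ be such a divisor and put $m=1+(r-1)/j\geq3$. Then $mj=r-1+j$ is even. The dihedral group $K$ of order $mj$ is generated by two involutions, and it has a subgroup of order $m$. These three subgroups satisfy \eqref{e:RH} with $d=0$. By Remark \ref{r:signature} and Theorem B, $K$ occurs in rank $r$.

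For $r\geq4$, one of $j=1,2$ qualifies, and the formula follows. For $r=3$ no $j$ qualifies, so $|K|\leq2$. This value is attained with $K=\Z_2$, $k=4$, and $d=0$. Finally, $j\leq(r-1)/2$, and $j=(r-1)/2$ qualifies exactly when $r\equiv1\pmod4$.

(2) Let $E$ be infinite and virtually cyclic, with maximal finite normal subgroup $K$. Then $E$ is $K\rtimes\gen\theta$ or $B_1*_KB_2$ with $[B_i:K]=2$. Let $Q$ be the quotient of $E$ by an infinite cyclic normal subgroup; every finite subgroup of $E$ embeds in $Q$. Choose a surjection $F_n\to Q$ with $n\geq3$, and identify its kernel with $F_r$. Conjugation embeds $Q$ in $\out$, and $\hK$ is a subgroup of finite index in $F_n$. So $\hK$ is free of rank at least three, and $K$ is admissible. Theorem B(2), applied to the images in $Q$ of $\theta$ or of the $B_i$, gives an ageometric $\vphi$ with $\com\vphi\cong E$.

After replacing $\vphi$ by a power, $\gen\vphi$ is normal in $\com\vphi$, and it is central if $E$ has infinite center. Conversely, the center of $\cent$ always contains $\vphi$.
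\end{proof}

\begin{proof}[Proof of Theorem D]
By Proposition \ref{p:lone} and \cite[Theorem B]{akp17}, for both choices of $V$ the normalizer and the commensurator of $\gen{\vphi_V}$ coincide and are isomorphic to $\Z$ or $\Z_2*\Z_2$. The second case holds exactly when $\vphi_V$ is conjugate to its inverse.

Let $V$ be trivial and write $\mu=\mu_V$. By \eqref{e:mu}, $\mu(q)=q^{-1}$ and $\mu(x_1)=q^2x_1q^{-1}$, so $\mu^2=1$. Let $\iota$ be the involution that fixes $p$ and sends $x_i$ to $x_{2-i}$, with indices mod $n$. It commutes with $\mu$, and $\iota c\iota=c^{-1}$. The involution $\nu=\mu\iota$ therefore satisfies
\[ \nu\,(\mu c)\,\nu=\iota c\mu\iota=c^{-1}\mu=(\mu c)^{-1}. \]
So $\vphi=\vphi_V$ has normalizer $\Z_2*\Z_2$.

Let $V=qx_2$. By \eqref{e:PhiV}, on the abelianization we have $x_n\mapsto3x_1+x_2-2p$ and $p\mapsto4x_1+x_2-3p$. The characteristic polynomial is
\[ \chi(t)=(t^n-t-3)(t+3)+2(t+4). \]
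Since $\chi(0)=-1$, the characteristic polynomial of the inverse is $-t^r\chi(1/t)$. The two polynomials differ, because $\chi(1)=-2$. So $\vphi'=\vphi_V$ is not conjugate to its inverse, and its normalizer is $\Z$.
\end{proof}

\end{document}
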